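\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\usepackage[T1]{fontenc}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\DeclareMathSymbol{\Be}{\mathord}{mcy}{"42}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{remark}[thm]{Remark}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\SL}{\mathrm{SL}}
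\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title{Homogeneous spaces with non-smooth stabilizers over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borovoi proved that, over a number field, the locally constant Brauer classes give the only obstruction to the Hasse principle for homogeneous spaces with connected stabilizers. Demarche--Harari and \DJ onlagi\'c extended this to global function fields when the stabilizers are smooth. We show that the theorem is false without smoothness: over every global function field there is a counterexample with infinitesimal stabilizers. On the other hand, we prove the theorem, together with its counterpart for weak approximation, for all connected solvable stabilizers, and for all connected stabilizers when the ambient reductive group embeds in $\GL_n$ and the characteristic exceeds $n+1$. The proofs use flat gerbes and twisted torsors in place of Galois gerbes.
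\end{abstract}

\section{Introduction}

\subsection{Motivation}
This paper decides whether Borovoi's theorem on rational points of homogeneous spaces survives over a global function field $K$, of characteristic $p$, when the stabilizers are not smooth. In general it does not, but it does for solvable stabilizers and in large characteristic.

Let $X$ be a homogeneous space of a reductive $K$-group $G$, with connected geometric stabilizer $H$. For a finite set $S$ of places, put
$$\Be_S(X)=\ker\Big(\Br_1(X)/\Br(K)\to\prod_{v\notin S}\Br_1(X_{K_v})/\Br(K_v)\Big),\qquad \Be(X)=\Be_\emptyset(X).$$
A family of local points $(x_v)\in\prod_vX(K_v)$ is \emph{orthogonal} to $\Be_S(X)$ if $\sum_v\inv_v\alpha(x_v)=0$ for all $\alpha\in\Be_S(X)$. These sums are finite and do not depend on the $x_v$ with $v\notin S$. The statement at issue is the following.
\begin{enumerate}
\item[$(\mathrm{B}_S)$] If $(x_v)$ is orthogonal to $\Be_S(X)$, then $X(K)$ is nonempty and $(x_v)_{v\in S}$ lies in its closure in $\prod_{v\in S}X(K_v)$.
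\end{enumerate}
Thus $(\mathrm{B}_\emptyset)$ says that $\Be(X)$ gives the only obstruction to the Hasse principle.

Over number fields such statements are due to Sansuc \cite{San} for torsors and to Borovoi \cite{Bor96} in general. Over function fields, Demarche and Harari \cite{DH} treated reductive $H$. \DJ onlagi\'c treated commutative ambient groups \cite{Don24}, and then all smooth connected $H$ \cite{Don25}, allowing also pseudo-reductive $G$. Behind these results lies an abelianization principle \cite{Bor93}, \cite{Don25}: a gerbe with smooth connected stabilizer $H$ has a rational point as soon as its class in $H^2(K,H^{\mathrm{ab}})$ vanishes.

For noncommutative $G$ this leaves open the case of non-smooth $H$. Such stabilizers are common in characteristic $p$, and $X$ is still a smooth variety. The difficulty is that Springer's Galois gerbe of $X$ is an extension of the Galois group by $H(K^s)$, so it sees nothing of an infinitesimal $H$. Dillery met the same difficulty in constructing rigid inner forms over local function fields \cite{Dil}. He replaced Galois gerbes by gerbes in the flat topology, and computed on them with torsors twisted by a \v{C}ech $2$-cocycle. We apply this idea to the gerbe $[X/G]$, and obtain two results.

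The first is negative (Theorem \ref{counter}).
\begin{quote}
\emph{Over every global function field there is a homogeneous space $X$ of some $\SL_n$, with connected stabilizer, which has points over all completions and satisfies $\Be(X)=0$, but has no rational point.}
\end{quote}
So $(\mathrm{B}_\emptyset)$ is false in every characteristic. The abelianization principle fails as well, already over local fields (Corollary \ref{localcounter}). The reason is that the first cohomology of the Frobenius kernel of an anisotropic group over a local field can be infinite and yet compact. On a compact set, a central extension close to the trivial one has zero boundary map.

The second result is positive (Theorem \ref{main}).
\begin{quote}
\emph{The statement $(\mathrm{B}_S)$ holds for all $S$ if $H$ is connected and solvable. It holds for all $S$ and all connected $H$ if $G$ has a representation of dimension at most $p-2$ with central kernel.}
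\end{quote}
In particular, for a given type of reductive group, all connected stabilizers are covered in all but finitely many characteristics. The main point is that twisting an infinitesimal group by a general torsor makes its unwanted characters inseparable, so that they no longer contribute to arithmetic duality. The smooth case \cite{Don25} and Rosengarten's duality theorems \cite{Ros} are inputs to the proof.

Our counterexample is explained by $\Be_S(X)$ for a nonempty $S$. We do not know whether the union of the groups $\Be_S(X)$ always suffices for non-solvable stabilizers in small characteristic.

\subsection{Overview}
In \S 2 we recall what we need about gerbes, formulate an approximation property (P) for them, and prove a fibration criterion for it. The counterexample is constructed in \S 3, which uses only \S\S 2.1--2.2. Property (P) is established for solvable gerbes in \S 4, and in large characteristic in \S 5. In \S 6 we deduce $(\mathrm{B}_S)$ from (P).

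\subsection{Notation and terminology}
Groups are affine group schemes of finite type, reductive groups are smooth and connected, and cohomology is fppf. We write $F^s\subset\bar F$ for separable and algebraic closures of a field $F$, and $K_S=\prod_{v\in S}K_v$. For a variety $V$, the group $\Br_1(V)$ is the kernel of $\Br(V)\to\Br(V_{F^s})$. The kernel of $H^i(K,-)\to\prod_{v\notin S}H^i(K_v,-)$ is $\Sha^i_S(K,-)$, and $\Sha^i=\Sha^i_\emptyset$.

The $r$th Frobenius kernel of a group $H$ is $H_r$. The quotient $H/H_r$ is smooth for large $r$. We say that $H$ has \emph{height one} if $H=H_1$; such groups are equivalent to restricted Lie algebras \cite[VII$_{\mathrm A}$]{SGA3}. \emph{Multiplicative} means of multiplicative type. We use three facts from \cite[IV]{DG}. A normal multiplicative subgroup of a connected group is central. An extension of a connected multiplicative group by a multiplicative group is multiplicative. A connected group $H$ is multiplicative if $H_1$ is (Nagata).

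\section{Preliminaries on gerbes}

\subsection{Atlases, quotients and characters}
A \emph{gerbe} over a field $F$ is an fppf gerbe $\cG$ whose automorphism groups are affine of finite type. Its \emph{stabilizer} is $\Aut(x)$ for $x\in\cG(\bar F)$, and we call $\cG$ connected, smooth, solvable, etc.\ when its stabilizer is so. The main example is $[X/G]$, for a homogeneous space $X$ of a smooth group $G$. A commutative gerbe is banded by an $F$-group $C$, and has a class in $H^2(F,C)$ which vanishes if and only if the gerbe has an $F$-point.

A \emph{normal subgroup} $\cN$ of $\cG$ is a closed subgroup scheme of its inertia. For $\cG=BH$ this is the same as a normal subgroup of $H$. Frobenius kernels, identity components and derived subgroups of normal subgroups are normal. There is a quotient gerbe $\cG/\cN$ \cite[Appendix A]{AOV}, the morphism $\cG\to\cG/\cN$ is smooth, and its fiber $\cG_z$ over an $F$-point $z$ is a gerbe with stabilizer $\cN$. Every coherent sheaf on $\cG$ is a vector bundle. The Lie algebras of the automorphism groups form one such bundle, and its restricted subalgebra bundles correspond to the normal subgroups of height one.

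\begin{lem}\label{atlas}
Every gerbe is of the form $[Y/\SL_n]$ for a homogeneous space $Y$ of some $\SL_n$.
\end{lem}

\begin{proof}
The gerbe has a point over a finite extension $F'$. Push forward to $\cG$ a faithful representation of its automorphism group, and add the inverse of the determinant. This gives a faithful vector bundle with trivialized determinant. Let $Y$ be the associated $\SL_n$-torsor over $\cG$.
\end{proof}

We call $Y$ an \emph{atlas}. It is a smooth geometrically integral variety, so $\cG(F^s)\neq\emptyset$. Since $H^1(F',\SL_n)=1$, the map $Y(F')\to\cG(F')$ is onto for every field $F'\supset F$.

\begin{Def}
The \emph{character module} of $\cG$ is the Galois module $\Lambda(\cG)=\Pic(\cG_{F^s})$. It is the group of $F^s$-homomorphisms $\Aut(x)\to\Gm$, for any $x\in\cG(F^s)$. We write $\cG^{\mult}$ for the quotient of $\cG$ by the common kernel of these characters. It is banded by the multiplicative group with character module $\Lambda(\cG)$.
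\end{Def}

Characters that are defined over $\bar F$ but not over $F^s$ do not count. For $F=K$, the group $\Lambda(\cG)$ does not change on passing to $K_v$, because characters over $\bar K_v$ are defined over $\bar K$, and $\bar K\cap K_v^s=K^s$.

\begin{lem}\label{Be}
If $Y$ is an atlas of a gerbe $\cG$ over $K$, then $\Be_S(Y)\cong\Sha^1_S(K,\Lambda(\cG))$.
\end{lem}

\begin{proof}
Let $F$ be $K$ or $K_v$. The group $\SL_n$ has only constant units and trivial Picard group, so $F^s[Y]^\times=(F^s)^\times$ and $\Pic(Y_{F^s})=\Lambda(\cG)$. As $H^3(F,\Gm)=0$, the Hochschild--Serre spectral sequence gives $\Br_1(Y_F)/\Br(F)\cong H^1(F,\Lambda(\cG))$.
\end{proof}

\subsection{Twisted torsors}
Let $1\to\mu\to H\to\bar H\to1$ be a central extension of $F$-groups, with $\mu$ finite and with boundary map $\partial\colon H^1(-,\bar H)\to H^2(-,\mu)$. Represent a class $\beta\in H^2(F,\mu)$ by a \v{C}ech cocycle $b\in\mu(\bar F^{\otimes3})$. Following \cite[\S\S2.4--2.5]{Dil}, consider the \emph{$b$-twisted $H$-torsors}. These are $H$-torsors over $\bar F$ with a gluing map which satisfies the cocycle condition up to translation by $b$. Equivalently, they are the $H$-torsors on the $\mu$-gerbe of $b$ on which the inertia acts through the inclusion $\mu\subset H$. They form a stack $\cG(H,\beta)$ with a morphism to $B\bar H$.

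\begin{lem}\label{twisted}
The stack $\cG(H,\beta)$ is a gerbe with stabilizer $H_{\bar F}$. It has a point over a field $F'\supset F$ if and only if $\beta_{F'}\in\partial H^1(F',\bar H)$.
\end{lem}

\begin{proof}
Over a finite extension which makes $b$ a coboundary, the stack is $BH$. An $F'$-point is given by a cochain $x\in H(\bar F'\otimes_{F'}\bar F')$ with $dx=b$. The image of $x$ in $\bar H$ is then a cocycle with boundary $\beta$. Conversely, a cocycle of $\bar H$ lifts to a cochain of $H$, since $H^1(\bar F'\otimes_{F'}\bar F',\mu)=0$ \cite[\S2.2]{Dil}. If its boundary is $\beta$, we may correct the lift by a cochain of $\mu$ to get $dx=b$.
\end{proof}

\subsection{An approximation property}
From now on gerbes are over $K$. The set $\cG(K_v)$ of isomorphism classes of local points has a natural topology, for which morphisms are continuous and smooth morphisms are open \cite[\S2]{Ces}. In particular it is the quotient topology from $Y(K_v)$ for any atlas $Y$. We put $\cG(K_S)=\prod_{v\in S}\cG(K_v)$, which is a point if $S=\emptyset$.

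\begin{Def}
A gerbe $\cG$ has \emph{property} (P) if, for every finite $S$, the closure of $\cG(K)$ in $\cG(K_S)$ is the preimage of the closure of $\cG^{\mult}(K)$ in $\cG^{\mult}(K_S)$.
\end{Def}

One inclusion is automatic. If $\Lambda(\cG)=0$, then (P) says that $\cG(K)$ is nonempty and dense in every $\cG(K_S)$.

\begin{lem}\label{multgerbe}
A multiplicative gerbe $\cM$ is of the form $[P/T]$, where $T$ is a quasi-trivial torus and $P$ is a torsor under a quotient torus of $T$. The closure of $\cM(K)$ in $\cM(K_S)$ is open.
\end{lem}

\begin{proof}
Choose a finite separable $L/K$ which splits the band $D$ and satisfies $\cM(L)\neq\emptyset$. Embed $D_L$ in a split torus $T_0$, and put $T=\Res_{L/K}T_0\supset D$. The class of $\cM$ dies in $H^2(K,T)=H^2(L,T_0)$. This gives a morphism $\cM\to BT$, and the corresponding $T$-torsor over $\cM$ is a torsor $P$ under $T/D$ over $K$.

The closure of $P(K)$ in $P(K_S)$ is stable under $T(K_S)$, by weak approximation for $T$. It is open, because $T/D$ is the image of a quasi-trivial torus under a smooth homomorphism. Since $\cM(K)=P(K)/T(K)$ and $\cM(K_S)=P(K_S)/T(K_S)$, the last claim follows.
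\end{proof}

The next result drives all of our inductions.

\begin{prop}\label{fibration}
Let $\pi\colon\cG\to\cQ=\cG/\cN$ be a quotient such that $\cQ$ has \emph{(P)}. Suppose that for infinitely many places $w$ there is a dense open set $\Omega_w\subset\cQ(K_w)$ such that, for every $z\in\cQ(K)$ lying in $\Omega_w$, the fiber $\cG_z$ has \emph{(P)} and $\Lambda(\cG_z)=0$. Then $\cG$ has \emph{(P)}.
\end{prop}

\begin{proof}
Let $x\in\cG(K_S)$ map into the closure of $\cG^{\mult}(K)$, and let $U$ be an open neighborhood of $x$. Then $\pi(x)$ maps into the closure of $\cQ^{\mult}(K)$, so the open set $\pi(U)$ contains a point of $\cQ(K)$. Choose $w\notin S$ as in the statement. By (P) and Lemma \ref{multgerbe}, the closure of $\cQ(K)$ in $\cQ(K_S)\times\cQ(K_w)$ is open. It meets $\pi(U)\times\cQ(K_w)$, so it meets the dense open subset $\pi(U)\times\Omega_w$. Hence this subset contains some $z\in\cQ(K)$. The preimage of $U$ in $\cG_z(K_S)$ is open and nonempty, so it contains a $K$-point of $\cG_z$.
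\end{proof}

\subsection{Commutative and smooth gerbes}
Here we put the known cases in the form we need.

\begin{prop}\label{comm}
Every commutative gerbe $\cG$ has \emph{(P)}.
\end{prop}

\begin{proof}
Let $C$ be the band and $\widehat C$ its fppf dual sheaf. Suppose first that $\widehat C(K^s)=0$. A class in $H^1(K,\widehat C)$ is the torsor of splittings of an extension of $C$ by $\Gm$. If it is trivial over some $K_v$, then it is trivial over a smooth $K$-algebra, since $K_v/K$ is separable. It is then trivial over $K^s$, and the splitting, being unique, descends to $K$. Thus $\Sha^1_S(K,\widehat C)=0$ for all finite $S$.

We now use the duality theorems of \cite[\S1.2]{Ros}. The group $H^2(K_v,C)$ is dual to the profinite completion of $\widehat C(K_v)=0$, and $\Sha^2(K,C)$ is dual to $\Sha^1(K,\widehat C)=0$. So $H^2(K,C)=0$ and $\cG=BC$. By local duality and the Poitou--Tate sequence for $\widehat C$, a continuous character of $\prod_{v\in S}H^1(K_v,C)$ which kills $H^1(K,C)$ comes from $\Sha^1_S(K,\widehat C)=0$. So $H^1(K,C)$ is dense, and (P) holds.

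In general let $C_0$ be the kernel of the map from $C$ to the band $D$ of $\cG^{\mult}$. Commutative extensions of $D$ by $\Gm$ split over $K^s$. Hence every $K^s$-character of $C_0$ extends to $C$, and is therefore trivial. Apply Proposition \ref{fibration} to $\cG\to\cG^{\mult}$.
\end{proof}

\begin{thm}\label{don}
Let $\cG$ be a smooth connected gerbe over $K$, with atlas $Y$.
\begin{enumerate}
\item If the quotient of $\cG$ by its derived subgroup has a $K$-point, then so does $\cG$.
\item If $Y(K)\neq\emptyset$ and $\Be_S(Y)=0$ for all finite $S$, then $Y$ satisfies weak approximation.
\end{enumerate}
\end{thm}

These are special cases of the abelianization theorem of \cite[\S4]{Don25} and of the main theorem of \cite[\S5]{Don25}.

\begin{cor}\label{central}
Let $\cG$ be a connected gerbe having a central subgroup with smooth quotient. Then $\cG$ has \emph{(P)}.
\end{cor}

\begin{proof}
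A smooth connected gerbe with $\Lambda=0$ has (P), by Theorem \ref{don}, Proposition \ref{comm} and Lemma \ref{Be}. In general the stabilizer $H$ is the product of $H_{\mathrm{red}}$ and a central subgroup. Its derived subgroup is that of $H_{\mathrm{red}}$, so it is smooth, connected and without characters. Apply Proposition \ref{fibration} to the quotient by the derived subgroup, which has (P) by Proposition \ref{comm}.
\end{proof}

We will also use the following results of Harder \cite{Har} and Bruhat--Tits; see \cite[\S\S2, 4]{DH}.

\begin{fact}\label{harder}
Let $G$ be a simply connected semisimple $K$-group with center $Z$. Then $H^1(K,G)$ and all $H^1(K_v,G)$ are trivial, $G$ satisfies weak approximation, and $H^1(K,G/Z)\to H^2(K,Z)$ is bijective.
\end{fact}

\section{A counterexample}

We construct two central extensions by $\mu_p$, glue them, and twist the result by a Brauer class. Throughout, $H^2(F,\mu_p)$ is identified with $\Br(F)[p]$.

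\subsection{A multiplicative extension}
This step adapts the classical multinorm examples attached to bicyclic extensions. Fix a place $v_0$. The subgroup $\{a^p-a\}$ of $K_{v_0}$ is open of infinite index. So by Artin--Schreier theory there is a Galois extension $L/K$ with group $(\Z/p)^2$ whose decomposition group at $v_0$ is the whole group. Let $\Sigma\ni v_0$ be the finite set of places with this property.

Let $L_0,\dots,L_p$ be the intermediate fields of degree $p$. A place of $\Sigma$ splits in none of them, and any other place splits in at least one. Put $E=\prod_i\Res_{L_i/K}\mu_p$, and consider the diagonal embedding
$$1\to\mu_p\to E\to D\to1,$$
with boundary map $\partial_E$. Over any field $F\supset K$, the image of $\partial_E$ consists of the classes in $\Br(F)[p]$ that are split by every $L_i\otimes_KF$. By local class field theory,
\begin{equation}\label{dE}
\partial_EH^1(K_v,D)=\Br(K_v)[p]\ \text{ for }v\in\Sigma,\qquad\partial_EH^1(K_v,D)=0\ \text{ for }v\notin\Sigma.
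\end{equation}

\begin{lem}\label{sha}
We have $\Sha^1(K,\widehat D)=0$.
\end{lem}

\begin{proof}
In the sequence $0\to\widehat D\to\widehat E\to\F_p\to0$, the middle term is a permutation module over $\F_p$ and the last map is the augmentation. By Shapiro's lemma and Chebotarev's theorem, $\Sha^1(K,\widehat E)=0$. So $\Sha^1(K,\widehat D)$ lies in the image of $H^0(K,\F_p)$. The decomposition group at $v_0$ acts on the basis of $\widehat E$ with orbits of size $p$, so the invariants have augmentation zero. Hence $\F_p\to H^1(K_{v_0},\widehat D)$ is injective.
\end{proof}

\subsection{A perfect extension}
Choose a prime $\ell\neq p$ and a central simple $K$-algebra $B$ of degree $\ell$ which is a division algebra at every place of $\Sigma$. Choose a place $v_1\notin\Sigma$ at which $B$ splits. Put $G=\SL_1(B)$.

\begin{prop}\label{perfect}
There is a central extension $1\to\mu_p\to N\to G_1\to1$ of $K$-groups of height one, with boundary map $\partial_N$, such that:
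\begin{enumerate}
\item $N$ is perfect;
\item $\partial_N$ is zero on $H^1(K_v,G_1)$ for all $v\in\Sigma$;
\item $\partial_N\colon H^1(K_{v_1},G_1)\to\Br(K_{v_1})[p]$ is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
We use the classical extensions of restricted Lie algebras which change only the $p$-map \cite{Hoch}. The Lie algebra $\fs$ of $G$ is a form of $\mathfrak{sl}_\ell$, and is perfect. Fix a nonzero additive map $f\colon\fs\to K$ with $f(ax)=a^pf(x)$, and extend it to all $K$-algebras by the same rule. Over the polynomial ring $R=K[s]$, give the direct sum of Lie algebras $\fs_R\oplus Rc$ the $p$-map
$$(x+ac)^{[p]}=x^{[p]}+(sf(x)+a^p)c.$$
This is a $p$-map, since it differs from the direct sum $p$-map by a $p$-semilinear map into the center. We obtain a central extension of $G_1$ by $\mu_p$ over the affine line. Write $N_s$ for its fiber at $s$ and $\partial_s$ for the boundary map. The extension $N_0$ is split. For $s\neq0$, the derived algebra of $\Lie N_s$ is $\fs$, and its closure under the $p$-map contains $c$. So $N_s$ is perfect.

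Let $v\in\Sigma$. Frobenius multiplies Brauer classes by $p$, which is prime to $\ell$. Hence $G^{(p)}=G/G_1$ is again the norm one group of a division algebra at $v$, and $G^{(p)}(K_v)$ is compact. Since $H^1(K_v,G)=1$, every $G_1$-torsor over $K_v$ is the fiber $G_\gamma$ of $G\to G^{(p)}$ over some $\gamma\in G^{(p)}(K_v)$. The boundary of the $G_1$-torsor $G\times\mathbb{A}^1\to G^{(p)}\times\mathbb{A}^1$ is a class $\alpha\in\Br(G^{(p)}\times\mathbb{A}^1)$ with $\alpha(\gamma,s)=\partial_s(G_\gamma)$. Evaluation of a Brauer class on $K_v$-points is locally constant \cite[\S8.2]{Poo}, and $\alpha(\gamma,0)=0$. By compactness, $\partial_s$ vanishes on all of $H^1(K_v,G_1)$ when $|s|_v$ is small enough.

Over $K_{v_1}$ we have $\fs=\mathfrak{sl}_\ell$, which is spanned by matrices of square zero. So there is $e\in\fs\otimes K_{v_1}$ with $e^{[p]}=0$ and $f(e)\neq0$. The condition $sf(e)\notin K_{v_1}^p$ is open and nonempty. By weak approximation, choose $s\in K^\times$ which satisfies it and is small enough at all places of $\Sigma$. Put $N=N_s$. Then (1) and (2) hold.

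To prove (3), let $C\subset N_{K_{v_1}}$ be the commutative subgroup whose Lie algebra is spanned by $e$ and $c$. It is an extension of a subgroup $\alpha_p$ of $G_1$ by $\mu_p$. A character of $C$ over $K_{v_1}$ is a linear form $\lambda$ with
$$\lambda(c)^p=\lambda(c),\qquad\lambda(e)^p=sf(e)\lambda(c).$$
Here $\lambda(c)\in\F_p$ and $sf(e)$ is not a $p$th power, so $\lambda=0$. Local duality gives $H^2(K_{v_1},C)=0$. Therefore $H^1(K_{v_1},\alpha_p)\to H^2(K_{v_1},\mu_p)$ is onto, and this map factors through $\partial_N$.
\end{proof}

\subsection{Construction of the homogeneous space}
Let $\beta\in\Br(K)[p]$ have invariant $1/p$ at $v_0$, invariant $-1/p$ at $v_1$, and invariant $0$ elsewhere. Let $H$ be the quotient of $N\times E$ by the antidiagonal $\mu_p$. It is a central extension of $G_1\times D$ by $\mu_p$, with boundary map $(u,d)\mapsto\partial_Nu+\partial_Ed$.

\begin{thm}\label{counter}
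Let $X$ be an atlas of the gerbe $\cG(H,\beta)$. Then $X$ is a homogeneous space of some $\SL_n$ whose geometric stabilizer has height one, and in particular is connected. It satisfies $X(K_v)\neq\emptyset$ for all $v$ and $\Be(X)=0$, but $X(K)=\emptyset$.
\end{thm}

\begin{proof}
The stabilizer is $H_{\bar K}$, which is a quotient of a group of height one. By Lemma \ref{twisted}, $X$ has a point over a field $F\supset K$ if and only if the equation
\begin{equation}\label{eq}
\partial_Nu+\partial_Ed=\beta,\qquad u\in H^1(F,G_1),\quad d\in H^1(F,D),
\end{equation}
has a solution. At $v\in\Sigma$ there is a solution with $u$ trivial, by \eqref{dE}. At $v_1$ there is one with $d$ trivial, by Proposition \ref{perfect}(3). At the other places $\beta$ vanishes.

Suppose that $(u,d)$ is a solution over $K$, and sum the invariants of \eqref{eq} over $v\in\Sigma$. The class $\partial_Nu$ contributes $0$, by Proposition \ref{perfect}(2). The global class $\partial_Ed$ vanishes outside $\Sigma$ by \eqref{dE}, so it contributes $0$ by the reciprocity law. But $\beta$ contributes $1/p$. Hence $X(K)=\emptyset$.

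Since $N$ is perfect, every character of $H_{\bar K}$ factors through $D$. The morphism $\cG(H,\beta)\to BD$ therefore identifies $\Lambda(\cG(H,\beta))$ with $\widehat D$. Lemmas \ref{Be} and \ref{sha} give $\Be(X)=0$.
\end{proof}

\begin{cor}\label{localcounter}
Over every local field of positive characteristic there is a gerbe with perfect connected stabilizer and no rational point.
\end{cor}

\begin{proof}
Write the field as $K_{v_0}$. The gerbe $\cG(N,\beta)$ has no $K_{v_0}$-point, by Lemma \ref{twisted} and Proposition \ref{perfect}(2).
\end{proof}

\begin{remark}\label{explained}
The formula $(u,d)\mapsto\partial_Ed$ defines a Brauer class on $X$. It lies in $\Be_\Sigma(X)$, because $E\to D$ splits at every place outside $\Sigma$. Its invariants on any family of local points add up to $1/p$. Thus the failure above is of Brauer--Manin type, but the class responsible is not locally constant. For smooth connected stabilizers this cannot happen, by \cite{Don25}.
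\end{remark}

\section{Solvable gerbes}

To apply Proposition \ref{fibration} we need fibers without characters. This section shows that general fibers have no more characters than they must, and deduces (P) for solvable gerbes.

\subsection{Characters of general fibers}

\begin{lem}\label{pth}
Let $Y$ be a smooth geometrically integral variety over $F=\F_q((t))$, and let $f$ be a regular function on $Y$ which is not a $p$th power in $F(Y)$. Then $\{y\in Y(F):f(y)\in F^p\}$ is closed and has empty interior.
\end{lem}

\begin{proof}
The set is closed because $F^p$ is. Suppose that it contains a nonempty open set $U$, which is then Zariski dense. If $df\neq0$ in $\Omega^1_{F(Y)/F}$, then $f$ is smooth at some point of $U$, and $f(U)$ has nonempty interior. This is impossible inside $F^p$. So $df=0$, which means that $f\in F\cdot F(Y)^p$. Write $f=\sum_{j=0}^{p-1}t^jf_j^p$ with $f_j\in F(Y)$. For $j>0$, the function $f_j$ vanishes at every point of $U$ where all the $f_i$ are defined, so it is zero. Hence $f=f_0^p$, a contradiction.
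\end{proof}

We say that a normal subgroup $\cN$ of $\cG$ has \emph{no multiplicative quotient} if there is no normal subgroup $\cN'\subsetneq\cN$ \emph{of $\cG$} such that $\cN/\cN'$ is multiplicative.

\begin{prop}\label{generic}
Let $\cG$ be a connected gerbe, let $\cN$ be an infinitesimal normal subgroup with no multiplicative quotient, and put $\cQ=\cG/\cN$. For infinitely many $w$ there is a dense open set $\Omega_w\subset\cQ(K_w)$ such that $\Lambda(\cG_z)=0$ for all $z\in\cQ(K)$ lying in $\Omega_w$.
\end{prop}

\begin{proof}
The characters of $\cN$ form a finite flat commutative group scheme $\cN^\vee$ over $\cG$, namely the Cartier dual of $\cN^{\mathrm{ab}}$. Inner automorphisms act trivially on it, so it descends to $\cQ$. For $z\in\cQ(K)$ we have $\Lambda(\cG_z)=\cN^\vee_z(K^s)$.

Let $Y$ be an atlas of $\cQ$. The maximal \'etale quotient of $\cN^\vee$ is constant over $\cQ_{K^s}$, because $\cQ$ has connected stabilizer. So the pullback of $\cN^\vee$ to $Y_{K^s}$ is a finite disjoint union of $\SL_n$-stable pieces $Y_\lambda$, each finite, flat and radicial over $Y_{K^s}$. Let $Y_0$ be the piece containing the zero section.

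We claim that $Y_\lambda\to Y_{K^s}$ has no section for $\lambda\neq0$. Two sections over a reduced scheme coincide, since the map is radicial and separated. Applying this over $\SL_n\times Y_{K^s}$ shows that a section would be $\SL_n$-equivariant. It would therefore define a nontrivial character $\cN\to\Gm$ over $\cG_{K^s}$. The common kernel of its Galois conjugates would be a normal subgroup of $\cG$, properly contained in $\cN$ and with multiplicative quotient. This proves the claim.

For $\lambda\neq0$, the reduced scheme of $Y_\lambda$ is integral. It is not birational to $Y_{K^s}$, since otherwise normality of $Y$ would give a section. Its function field is thus a nontrivial purely inseparable extension of $K^s(Y)$. Choose $g_\lambda$ in this field, outside $K^s(Y)$, with $f_\lambda=g_\lambda^p\in K^s(Y)$. Choose a dense open $Y'\subset Y_{K^s}$ over which all the $g_\lambda$ are regular.

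These data are defined over a finite Galois extension $L/K$. Let $w$ split completely in $L$, and fix an embedding $K^s\subset K_w^s$, so that $L\subset K_w$. Since $K_w/L$ is separable, no $f_\lambda$ is a $p$th power in $K_w(Y)$. By Lemma \ref{pth}, the set
$$\{y\in Y'(K_w):f_\lambda(y)\notin K_w^p\text{ for all }\lambda\neq0\}$$
is open and dense in $Y(K_w)$. Let $\Omega_w$ be its image in $\cQ(K_w)$.

Let $z\in\cQ(K)$ be isomorphic over $K_w$ to the image of such a point $y$. A nonzero element of $\Lambda(\cG_z)$ would give a $K_w^s$-point of some $Y_\lambda$, with $\lambda\neq0$, above $y$. Then $f_\lambda(y)\in(K_w^s)^p\cap K_w=K_w^p$, which is false.
\end{proof}

\begin{remark}
Special fibers can have characters. Take the restricted Lie algebra with basis $t,e,c$, where $c$ is central, $[t,e]=e$, $t^{[p]}=t$ and $e^{[p]}=c^{[p]}=c$. The ideal spanned by $e$ and $c$ has no multiplicative quotient in our sense, although $e,c\mapsto1$ is a character of it.
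\end{remark}

\subsection{D\'evissage}

\begin{prop}\label{infsolv}
An infinitesimal solvable gerbe $\cG$ with $\Lambda(\cG)=0$ has \emph{(P)}.
\end{prop}

\begin{proof}
We induct on the order of the stabilizer $H$, which we may assume nontrivial. Then $H$ is not multiplicative. Let $\cN$ be minimal among the normal subgroups of $\cG$ that are not multiplicative. It has no multiplicative quotient: otherwise it would be an extension of two multiplicative groups, by minimality, and so multiplicative.

Suppose that $\cN$ is a proper subgroup. The quotient $\cG/\cN$ has $\Lambda=0$, and so do the general fibers, by Proposition \ref{generic}. Both have (P) by induction, and Proposition \ref{fibration} applies.

Otherwise every proper normal subgroup of $\cG$ is multiplicative. We show that $\cG$ is commutative, which suffices by Proposition \ref{comm}. By Nagata's theorem the Frobenius kernel is not proper, so $H$ has height one. The derived subgroup is proper, hence multiplicative, and the quotient by it is banded by a commutative $K$-group $A$. Let $A_m$ be the largest multiplicative subgroup of $A$, and let $M\subset H$ be its preimage. Then $M$ is multiplicative, hence central, and $M\neq H$. The infinitesimal unipotent group $A/A_m$ is nontrivial, so it contains a copy of $\alpha_p$ over $K$. The preimage of this $\alpha_p$ is normal and not multiplicative, so it is all of $H$. Thus the central subalgebra $\Lie M$ has codimension at most one in $\Lie H$. It follows that $\Lie H$ is abelian, and so is $H$.
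\end{proof}

\begin{thm}\label{solv}
Let $\cG$ be a connected gerbe having an infinitesimal solvable normal subgroup $\mathcal{I}$ with smooth quotient. Then $\cG$ has \emph{(P)}. In particular, every connected solvable gerbe has \emph{(P)}.
\end{thm}

\begin{proof}
Let $\cN\subset\mathcal{I}$ be minimal among the normal subgroups of $\cG$ for which $\mathcal{I}/\cN$ is multiplicative. Then $\cN$ has no multiplicative quotient. The subgroup $\mathcal{I}/\cN$ of $\cG/\cN$ is central and has smooth quotient, so $\cG/\cN$ has (P) by Corollary \ref{central}. By Propositions \ref{generic} and \ref{infsolv}, the general fibers have $\Lambda=0$ and (P). Apply Proposition \ref{fibration}. For the last claim, take $\mathcal{I}$ to be a large Frobenius kernel.
\end{proof}

\section{Extending to large characteristic}

We now treat gerbes with a vector bundle of small rank. Call a Lie algebra over $\bar K$ \emph{standard} if it is zero, or if $p>3$ and it is the Lie algebra of a simply connected semisimple group whose center has order prime to $p$. Such an algebra is a direct sum of simple ones.

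\subsection{Standard Lie algebras}

\begin{lem}\label{strade}
Let $V$ be a $\bar K$-vector space of dimension $n\leq p-2$, and let $\fh\subset\mathfrak{gl}(V)$ be a restricted subalgebra acting semisimply. Then $\fh=\fz\oplus[\fh,\fh]$, where $\fz$ is the center, and $[\fh,\fh]$ is a standard restricted subalgebra.
\end{lem}

\begin{proof}
Write $V=\bigoplus V_i$ with $V_i$ simple. As $\dim V_i<p$, the usual proof of Lie's theorem shows that the solvable radical of $\fh$ acts on each $V_i$ by scalars. So the radical is $\fz$. Taking the traceless part on each $V_i$ gives a faithful representation of the semisimple algebra $\fh/\fz$ on $V$. If $\fh/\fz\neq0$, then $n\geq2$ and $p\geq5$.

By Strade's theorem \cite{Str}, a semisimple Lie algebra with a faithful representation of dimension less than $p-1$ is a direct sum of classical simple algebras. A summand of type $A_{mp-1}$ has dimension at least $p^2-2>n^2$, so it cannot occur. Hence $\fh/\fz$ is standard, and $\fh=\fz+[\fh,\fh]$. Commutators are traceless on each $V_i$, while no nonzero element of $\fz$ is. So the sum is direct, and $[\fh,\fh]$ is the set of elements of $\fh$ that are traceless on each $V_i$. This set is closed under $p$th powers.
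\end{proof}

\begin{prop}\label{standard}
Let $\cG$ be a gerbe whose stabilizer has height one and standard Lie algebra. Then $\Lambda(\cG)=0$ and $\cG$ has \emph{(P)}.
\end{prop}

\begin{proof}
The Lie algebra is perfect, so $\Lambda(\cG)=0$. Write it as $\Lie G_0$, with $G_0$ split and simply connected over $\F_p$, and put $A=\Aut(G_0)$. The map $A\to\Aut(\Lie G_0)$ is an isomorphism of group schemes. Indeed, it is bijective on geometric points \cite{Ste} and injective on Lie algebras, and the target is smooth (see \cite[Theorem 6.8]{KY}).

The Lie algebra bundle of $\cG$ therefore defines a morphism $\cG\to BA$, which identifies the stabilizer with the Frobenius kernel $A_1$. The composite with the morphism $BA\to BA$ induced by Frobenius is trivial on inertia, so it is given by an $A$-torsor $P$ over $K$. Thus $\cG$ is the gerbe of liftings of $P$ along Frobenius.

On $H^1(K,A)$, Frobenius acts as base change along the purely inseparable extension $K\to K$, $a\mapsto a^p$. Each class in $H^1(K,A)$ comes from $H^1(K,G'/Z')=H^2(K,Z')$ for a quasi-split form $G'$ of $G_0$ with center $Z'$ (Fact \ref{harder}). Quasi-split forms are classified by Galois actions on the Dynkin diagram, and $Z'$ is \'etale. Neither these actions nor the cohomology of $Z'$ are affected by a purely inseparable extension. So Frobenius is onto on $H^1(K,A)$, and $\cG$ has a $K$-point.

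It follows that $\cG=BG_1=[G^{(p)}/G]$ for a simply connected $K$-form $G$ of $G_0$; here we use that $G$ is \'etale over its adjoint group. By Fact \ref{harder}, the continuous map $G^{(p)}(K_S)\to\cG(K_S)$ is onto, and $G^{(p)}(K)$ is dense in its source.
\end{proof}

\subsection{Gerbes with a small vector bundle}
For a vector bundle $V$ on $\cG$, let $\mathcal{K}(V)$ be the normal subgroup which acts trivially on $V$ and is killed by all elements of $\Lambda(\cG)$.

\begin{thm}\label{large}
Let $\cG$ be a connected gerbe with a vector bundle $V$ of rank at most $p-2$ such that $\mathcal{K}(V)$ is \'etale. Then $\cG$ has \emph{(P)}.
\end{thm}

\begin{proof}
Let $H$ be the stabilizer and $\bar H$ its image in $\GL(V)$. We induct on the least $r\geq0$ such that $\bar H/\bar H_r$ is smooth. If $r=0$, let $Z$ be the kernel of $H\to\bar H$. Commutators of $H$ with $Z$ lie in the \'etale group $\mathcal{K}(V)$, so they are trivial, as $H$ is connected. Thus $Z$ is central, and Corollary \ref{central} applies.

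Suppose that $r>0$. We first reduce to the case where $V$ is semisimple. Let $V'$ be the semisimplification of $V$, and let $\mathcal{U}$ be the identity component of $\mathcal{K}(V')$. It is an extension of a unipotent group by a central \'etale group, so it is solvable. A geometric character of $\mathcal{U}$ has finite order, so by connectedness it has infinitesimal image. It then kills the \'etale subgroup, and is therefore trivial. By Theorem \ref{solv} and Proposition \ref{fibration}, we may replace $(\cG,V)$ by $(\cG/\mathcal{U},V')$. This preserves the hypothesis and does not increase $r$.

So let $V$ be semisimple, and assume that $r$ is still positive. Let $\fh$ be the Lie algebra bundle of $\cG$, and let $\mathcal{A}\subset\mathrm{End}(V)$ be the bundle of unital algebras generated by its image. Since the rank of $V$ is less than $p$, the kernel $\mathcal{R}$ of the trace form on $\mathcal{A}$ is the Jacobson radical in each geometric fiber. For a simple summand $W$ of $V$, the subbundle $\mathcal{R}W$ is proper, hence zero. So $\mathcal{R}=0$, and $\fh$ acts semisimply on the geometric fiber of $V$.

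By Lemma \ref{strade}, the image of $\fh$ in $\mathfrak{gl}(V)$ is the direct sum of its center $\fz$ and a standard restricted subalgebra. Let $D$ be the band of $\cG^{\mult}$. The map $\fh\to\mathfrak{gl}(V)\oplus\Lie D$ is injective by hypothesis, and its second component kills $\fs=[\fh,\fh]$. Hence $\fs$ is restricted and maps isomorphically onto that standard subalgebra. Let $\cN$ be the normal subgroup of height one with Lie algebra $\fs$. By Propositions \ref{standard} and \ref{fibration}, it suffices to prove (P) for $\cG/\cN$.

The Frobenius twist $V^{(p)}$ descends to $\cG/\cN$, and $\Lambda(\cG/\cN)=\Lambda(\cG)$. The image of $H$ in $\GL(V^{(p)})$ is $\bar H/\bar H_1$, for which $r$ has dropped by one. To conclude by induction we must check that the identity component of $\mathcal{K}(V^{(p)})$, formed in $\cG$, equals $\cN$.

This identity component contains $\cN$. It embeds in the Frobenius kernel of $\GL(V)$, since $\mathcal{K}(V)$ is \'etale, so it has height one. Let $x$ lie in its Lie algebra; then $x$ maps to zero in $\Lie D$. The center of $\mathcal{A}$ is finite \'etale over $\cG$, so it splits over $K^s$ because $H$ is connected. Its primitive idempotents decompose $V=\bigoplus V_i$ over $\cG_{K^s}$, and $\fz$ acts on each $V_i$ by scalars. Since $\det V_i\in\Lambda(\cG)$, the trace of $x$ on each $V_i$ is zero. As $V_i$ has rank less than $p$, the $\fz$-component of $x$ vanishes. So $x$ has the same image in $\mathfrak{gl}(V)\oplus\Lie D$ as an element of $\fs$, and hence $x\in\fs$.
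\end{proof}

\section{Applications to rational points}

We return to homogeneous spaces. The passage from gerbes to varieties follows Borovoi's use of auxiliary quasi-trivial tori \cite{Bor96}. Recall that a reductive group $G$ is \emph{quasi-trivial} if its derived subgroup is simply connected and the quotient $G^{\mathrm{tor}}$ is a quasi-trivial torus. By Fact \ref{harder}, such a group has $H^1(K,G)=1$ and satisfies weak approximation.

\begin{prop}\label{transfer}
Let $X$ be a homogeneous space of a quasi-trivial group $G$. If $\cG=[X/G]$ has \emph{(P)}, then $X$ satisfies $(\mathrm{B}_S)$ for every finite $S$.
\end{prop}

\begin{proof}
Write $\cG^{\mult}=[P/T]$ as in Lemma \ref{multgerbe}, and put $X'=X\times_{\cG^{\mult}}P$. This is a $T$-torsor over $X$, with a morphism to $P$. For $F=K$ or $K_v$ there is an exact sequence \cite[Proposition 6.10]{San}
$$H^1(F,\widehat T)\to\Br_1(X_F)/\Br(F)\to\Br_1(X'_F)/\Br(F)\to H^2(F,\widehat T).$$
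Since $\widehat T$ is a permutation lattice, $H^1(F,\widehat T)=0$ and $\Sha^2_S(K,\widehat T)=0$. Hence $\Be_S(X)\to\Be_S(X')$ is onto.

Let $(x_v)$ be orthogonal to $\Be_S(X)$. By Hilbert's Theorem 90 it lifts to a family of local points of $X'$. This family is orthogonal to $\Be_S(X')$, so its image in $P$ is orthogonal to $\Be_S(P)$. The statement $(\mathrm{B}_S)$ holds for torsors under tori \cite{DH}, \cite{Don24}. Therefore the image of $x=(x_v)_{v\in S}$ in $\cG^{\mult}(K_S)$ lies in the closure of $\cG^{\mult}(K)$.

Let $U\subset X(K_S)$ be an open neighborhood of $x$. Its image in $\cG(K_S)$ is open, so by (P) it contains a point of $\cG(K)$. That point lifts to some $y\in X(K)$, as $H^1(K,G)=1$. The set of $g\in G(K_S)$ with $gy\in U$ is open and nonempty, so it contains an element of $G(K)$.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a homogeneous space of a reductive group $G$ over $K$, and let $H$ be the stabilizer of a point of $X(K^s)$. Suppose that $H$ is connected and that one of the following holds.
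\begin{enumerate}
\item The group $H$ is solvable or, more generally, has an infinitesimal solvable normal subgroup with smooth quotient.
\item The group $G$ has a representation of dimension at most $p-2$ with central kernel.
\end{enumerate}
Then $X$ satisfies $(\mathrm{B}_S)$ for every finite set $S$ of places.
\end{thm}

\begin{proof}
By \cite[\S3]{CT} there is a quasi-trivial group $G'$ which is a central extension of $G$ by a torus. The stabilizer $H'$ of our point in $G'$ is an extension of $H$ by a torus, so it is connected. By Proposition \ref{transfer}, it is enough to prove (P) for $\cG=[X/G']$.

In case (1), let $I\subset H$ be the given subgroup. A large Frobenius kernel of its preimage in $H'$ is infinitesimal, solvable and normal, and has smooth quotient. It defines a normal subgroup of $\cG_{K^s}=BH'$. The product of its finitely many Galois conjugates descends to a normal subgroup of $\cG$ with the same properties. Apply Theorem \ref{solv}.

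In case (2), the representation defines a vector bundle $V$ on $\cG$ of rank $n\leq p-2$. The group $\mathcal{K}(V)$ lies in the kernel of $G'\to\GL_n\times G'^{\,\mathrm{tor}}$, which is central in the derived subgroup of $G'$. If that derived subgroup is nontrivial, then $n\geq2$ and $p\geq5$, and each simple factor of type $A_{m-1}$ has $m\leq n<p$. So its center is \'etale. Apply Theorem \ref{large}.
\end{proof}

\begin{cor}
If $p\geq\dim G+2$, or if $G\subset\GL_n$ and $p\geq n+2$, then every homogeneous space of $G$ with connected stabilizers satisfies $(\mathrm{B}_S)$ for all $S$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main}(2) to the adjoint representation or to the given one.
\end{proof}

By Theorem \ref{counter}, a hypothesis such as (1) or (2) cannot be omitted from Theorem \ref{main}, whatever the field $K$. We do not claim that the bound $p-2$ is optimal.

\begin{thebibliography}{Don25}

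\bibitem[AOV08]{AOV} D. Abramovich, M. Olsson and A. Vistoli, \emph{Tame stacks in positive characteristic}, Ann. Inst. Fourier 58 (2008), 1057--1091.

\bibitem[Bor93]{Bor93} M. Borovoi, \emph{Abelianization of the second nonabelian Galois cohomology}, Duke Math. J. 72 (1993), 217--239.

\bibitem[Bor96]{Bor96} M. Borovoi, \emph{The Brauer--Manin obstructions for homogeneous spaces with connected or abelian stabilizer}, J. Reine Angew. Math. 473 (1996), 181--194.

\bibitem[\v{C}es15]{Ces} K. \v{C}esnavi\v{c}ius, \emph{Topology on cohomology of local fields}, Forum Math. Sigma 3 (2015), e16.

\bibitem[CT08]{CT} J.-L. Colliot-Th\'el\`ene, \emph{R\'esolutions flasques des groupes lin\'eaires connexes}, J. Reine Angew. Math. 618 (2008), 77--133.

\bibitem[DG70]{DG} M. Demazure and P. Gabriel, \emph{Groupes alg\'ebriques, Tome I}, Masson, 1970.

\bibitem[DH22]{DH} C. Demarche and D. Harari, \emph{Local-global principles for homogeneous spaces of reductive groups over global function fields}, Ann. H. Lebesgue 5 (2022); arXiv:2107.08906.

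\bibitem[Dil23]{Dil} P. Dillery, \emph{Rigid inner forms over local function fields}, Adv. Math. 430 (2023), 109204; arXiv:2008.04472.

\bibitem[\DJ on24]{Don24} A. \DJ onlagi\'c, \emph{Brauer--Manin obstructions for homogeneous spaces of commutative affine algebraic groups over global fields}, arXiv:2410.12127.

\bibitem[\DJ on25]{Don25} A. \DJ onlagi\'c, \emph{Separable pseudo-reductive bands with applications to rational points}, arXiv:2510.12973.

\bibitem[Har75]{Har} G. Harder, \emph{\"Uber die Galoiskohomologie halbeinfacher algebraischer Gruppen III}, J. Reine Angew. Math. 274/275 (1975), 125--138.

\bibitem[Hoc54]{Hoch} G. Hochschild, \emph{Cohomology of restricted Lie algebras}, Amer. J. Math. 76 (1954), 555--580.

\bibitem[KY26]{KY} M. Kochetov and V. Yadav, \emph{Gradings by cyclic groups on classical simple Lie algebras in prime characteristics}, arXiv:2608.05023.

\bibitem[Poo17]{Poo} B. Poonen, \emph{Rational points on varieties}, Grad. Stud. Math. 186, Amer. Math. Soc., 2017.

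\bibitem[Ros23]{Ros} Z. Rosengarten, \emph{Tate duality in positive dimension over function fields}, Mem. Amer. Math. Soc. 290 (2023); arXiv:1805.00522.

\bibitem[San81]{San} J.-J. Sansuc, \emph{Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un corps de nombres}, J. Reine Angew. Math. 327 (1981), 12--80.

\bibitem[SGA3]{SGA3} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes}, Lecture Notes in Math. 151--153, Springer, 1970.

\bibitem[Ste61]{Ste} R. Steinberg, \emph{Automorphisms of classical Lie algebras}, Pacific J. Math. 11 (1961), 1119--1129.

\bibitem[Str73]{Str} H. Strade, \emph{Lie algebra representations of dimension $p-1$}, Proc. Amer. Math. Soc. 41 (1973), 419--424.

\end{thebibliography}

\end{document}
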